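\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}

\title{Natural operations on the cubes of a higher dimensional automaton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Nn}{\mathcal{N}^-}
\newcommand{\Pt}{\mathcal{P}}
\newcommand{\de}{\partial}
\newcommand{\ot}{\otimes}
\newcommand{\lt}{\vartriangleleft}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\hocolim}{hocolim}

\begin{document}

\maketitle

\begin{abstract}
The cubical nerve of a strict $\omega$-category carries natural operations, such as connections, elementary moves and folding operators. Gaucher conjectured that the elementary moves generate all operations preserving the interior label of a cube. We prove that this holds exactly in dimension at most $2$, and that no finite list of moves can repair it. The reason is a general property of the Gray tensor product: no finite family of $\omega$-functors between $\omega$-categories with finitely many states generates all $\omega$-functors between cubes. In particular the monoidal category of Gray cubes is not finitely generated, and neither is any dense full monoidal subcategory made of such $\omega$-categories. On the other hand, the operations preserving branchings form contractible spaces. From this we compute the homotopy type of the branching nerve of every non-contracting $\omega$-category, and we obtain invariance results for the non reduced branching homology.
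\end{abstract}

\section{Introduction}

In Pratt's model of concurrency \cite{Pratt}, a higher dimensional automaton is described by a strict $\omega$-category $\C$. The $0$-morphisms are the states and the $1$-morphisms are the execution paths. A concurrent execution of $n$ transitions is an $\omega$-functor from the cube $I^n$ to $\C$. This cube is the $n$-th power of the arrow $I^1$ for the Gray tensor product $\ot$.

One computes with such cubes by means of natural operations. Brown and Higgins introduced the connections, and used them to fold a cube down to a globe \cite{BH}; see \cite{ABS} for the case of $\omega$-categories. To study branchings, Gaucher constructed another folding operator and decomposed it into \textit{elementary moves}, each of which acts on two consecutive coordinates \cite{Coin}. He conjectured that these moves generate every natural operation which preserves the interior label of a cube \cite[Conjectures 7.1, 7.2, 7.3]{Coin}.

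By Yoneda, natural operations are $\omega$-functors between cubes. So the general problem behind these conjectures is to find generators for the full subcategory $\square$ of $\omega Cat$ spanned by the $I^n$. This category has since become a basic tool. Campion proved that it is dense in $(\infty,\infty)$-categories and built their Gray tensor product from it \cite{Cam1,Cam2}, and Gepner and Heine described the corresponding sheaves \cite{GH}. The classical cube categories are generated under composition and tensor product by a few maps \cite{GM}. So is the full subcategory of $Cat$ spanned by the cartesian powers of the arrow. Our main result is that the Gray tensor product admits no description of this kind, even with auxiliary shapes.

The states of $I^N$ are the elements of $\{-,+\}^N$, with $-<+$. Every monotone map $\{-,+\}^N\to\{-,+\}$ defines an $\omega$-functor $I^N\to I^1$. For $m\geqslant 2$ and $N=m(m+1)$, let
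\[
g_m(x_1,\dots,x_N)=\max_{1\leqslant i\leqslant m}\ \min_{t\equiv i\ (\mathrm{mod}\ m)} x_t .
\]

\begin{thm}\label{main}
Let $k\geqslant 1$, $K\geqslant 2$ and $m=kK$. Consider the tensor products of $\omega$-categories having at most $K$ states each, and the $\omega$-functors between them which modify at most $k$ consecutive factors. Then $g_m:I^N\to I^1$ is not a composite of such $\omega$-functors.
\end{thm}

Definition~\ref{circuit} makes the statement precise. There is no bound on the length of the composite, on the number of intermediate factors, or on their dimension.

\begin{cor}\label{site}
The monoidal category $\square$ is not finitely generated. More generally, no dense full monoidal subcategory of $(\omega Cat,\ot)$ whose objects have finitely many states is finitely generated.
\end{cor}

Say that an operation has \textit{width at most $k$} if it is induced by an $\omega$-functor $I^a\ot\gamma\ot I^b$, where $\gamma:I^p\to I^q$ and $p\leqslant k$. Faces, degeneracies, connections and elementary moves have width at most $2$.

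\begin{thm}\label{moves}
Conjectures 7.1, 7.2 and 7.3 of \cite{Coin} hold for $n$-cubes if and only if $n\leqslant 2$. Moreover, let $k\geqslant 1$ and $n>2k(2k+1)$. There is a natural operation on $n$-cubes which preserves the interior label and the branching nerve, and which is not a composite of operations of width at most $k$, whatever the intermediate dimensions. There is also a folding operator which is not such a composite.
\end{thm}

These conjectures were proposed as a way of freeing branching homology from the choice of a folding operator. One cannot proceed generator by generator. However, the operations preserving branchings form contractible simplicial sets, and this is enough to identify the branching nerve.

\begin{thm}\label{nerve}
Let $\C$ be a non-contracting $\omega$-category and let $\alpha$ be a state. The branching nerve of $\C$ at $\alpha$ is naturally weakly equivalent to the bar construction $B(\C,\alpha)$ on the path spaces of $\C$ (Definition~\ref{bar}). If composites of non-constant paths are non-constant, it has the weak homotopy type of the homotopy branching space at $\alpha$ of the flow associated with $\C$.
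\end{thm}

The case where $\C$ has length at most $1$ is \cite[Theorem 5.3]{Coin}. The homotopy branching space of a flow is studied in \cite{flow}, and is compared with the geometry of precubical sets in \cite{prec}. The thin elements conjecture of \cite{Coin} is not considered here.

Two earlier ideas are close to the proof of Theorem~\ref{main}.
\begin{enumerate}
\item McColl proved that planar circuits of binary $\min$ and $\max$ gates cannot compute all threshold functions \cite{McColl}; see also \cite{BB}. That obstruction does not apply here. Indeed $(x,y)\mapsto(\min(x,y),\max(x,y))$ comes from an $\omega$-functor $I^2\to I^2$, so that all threshold functions are obtained in width $2$ by sorting.
\item The relation $\lt$ of Section~\ref{left} is an $\omega$-categorical form of the strong separation of Leclerc and Zelevinsky \cite{LZ}.
\end{enumerate}

Section~\ref{prel} fixes the conventions. Section~\ref{elem} deals with the elementary moves. The relation $\lt$ is introduced in Section~\ref{left}, and is used in Section~\ref{local} to prove Theorem~\ref{main} and Corollary~\ref{site}. Section~\ref{fold} completes the proof of Theorem~\ref{moves}. Theorem~\ref{nerve} is proved in Section~\ref{comparison}, and Section~\ref{consequences} applies it to branching homology.

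\section{Preliminaries : chain complexes, tensor product and operations}\label{prel}

All $\omega$-categories are strict and globular. We use the notations $s_p$, $t_p$, $*_p$ of \cite{Coin}, and the numbering of its arXiv version.

\subsection{Chain complexes}

Consider a non-negatively graded chain complex with a chosen basis. Let $\varepsilon$ be equal to $1$ on the basis elements of degree $0$ and to zero on the others, and suppose that $\varepsilon\de=0$. A linear map between two such complexes is \textit{positive} if it sends each basis element to a possibly empty sum of basis elements.

Steiner associates an $\omega$-category with such a complex \cite{St1}. Suppose that the bases are unital and strongly loop-free in his sense. He proves that these $\omega$-categories are then freely generated by the bases, and that the $\omega$-functors between them are exactly the positive chain maps preserving $\varepsilon$. We call them \textit{Steiner $\omega$-categories} and identify them with their complexes. They include the globes $2_n$, the cubes $I^n$, the orientals $\Delta^n$, and the suspensions of orientals glued end to end.

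The basis of $I^n$ is the set of \textit{faces}, that is, of words of length $n$ in the letters $-,0,+$. The degree of a face is its number of zeros. The $i$-th zero of $y$ contributes $(-1)^{i+1}(y^+-y^-)$ to $\de y$, where $y^\pm$ is obtained by replacing this zero by $\pm$. We write $-_n$, $0_n$, $+_n$ for the constant words. In particular,
\[
s_1(00)=(-0)*_0(0+),\qquad t_1(00)=(0-)*_0(+0).
\]

Order the faces as follows. Compare two words at the first letter where they differ, using $-<0<+$ if an even number of zeros precedes this letter, and the opposite order otherwise. This is a total order, and the formula for $\de$ shows that
\begin{equation}\label{order}
\text{the negative terms of $\de y$ are $<y$ and its positive terms are $>y$.}
\end{equation}

\subsection{The tensor product}

The Gray tensor product is a biclosed monoidal structure on $\omega Cat$ \cite{ABS,AM}. Its unit is the terminal object $I^0$, one has $I^p\ot I^q=I^{p+q}$, and the states of $X\ot Y$ are the pairs of states.

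\subsection*{Notation}
For two states of $X$, write $x\leqslant y$ if some morphism has $0$-source $x$ and $0$-target $y$.

\medskip

This preorder is preserved by $\omega$-functors. The $\omega$-functors $X\to I^1$ are the monotone maps from the states of $X$ to $\{-,+\}$. Since the unit is terminal, a tensor product projects onto the tensor product of any subsequence of its factors. The preorder of $X\ot Y$ is the product preorder: one implication comes from the projections, and the other from tensoring paths with states.

\subsection{Natural operations}

An $\omega$-functor $f:I^n\to I^p$ induces the operation $x\mapsto xf$ from $p$-cubes to $n$-cubes, and every natural operation is of this form. We call $f$ \textit{thick} if $p=n$ and $f(0_n)=0_n$. We call it \textit{negative} if it sends $-_n$, and no other state, to $-_p$.

A cube $x:I^n\to\C$ belongs to the \textit{branching nerve} if it sends every $1$-dimensional morphism starting at $-_n$ to a $1$-dimensional morphism. Negative $\omega$-functors preserve this condition. Conversely, a thick $\omega$-functor which preserves it is negative, as one sees by taking for $x$ the identity of $I^n$.

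A \textit{thick cubification} is an $\omega$-functor $I^n\to 2_n$ which sends $0_n$ to the generator. Its composite with the $\omega$-functor $2_n\to I^n$ representing $0_n$ is a thick idempotent. We call the corresponding operation a \textit{folding operator}.

The elementary moves of \cite[Section 7]{Coin} are listed below, together with the effect of the associated $\omega$-functors on the coordinates $(u,v)$ of a state in positions $i$ and $i+1$. The other coordinates are unchanged.
\[
\begin{array}{ll}
{}^v\psi_i^-x=x+_i\Gamma_i^-\de_i^+x, &\quad (u,v)\mapsto(u,\max(u,v)),\\[2pt]
{}^h\psi_i^-x=x+_{i+1}\Gamma_i^-\de_{i+1}^+x, &\quad (u,v)\mapsto(\max(u,v),v),\\[2pt]
{}^v\psi_i^+x=\Gamma_i^+\de_i^-x+_ix, &\quad (u,v)\mapsto(u,\min(u,v)),\\[2pt]
{}^h\psi_i^+x=\Gamma_i^+\de_{i+1}^-x+_{i+1}x, &\quad (u,v)\mapsto(\min(u,v),v).
\end{array}
\]
Conjectures 7.2 and 7.3, which are equivalent by Yoneda, say that these moves generate all thick operations. Conjecture 7.1 says that the ${}^v\psi_i^-$, the ${}^h\psi_i^-$ and the $\theta_i^-={}^v\psi_{i+1}^-\,{}^v\psi_i^+$ generate all thick negative operations.

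\section{About the elementary moves}\label{elem}

\begin{prop}\label{small}
The three conjectures hold for $n\leqslant 2$ and fail for every $n\geqslant 3$.
\end{prop}

\begin{proof}
For $n\leqslant 1$, the only thick $\omega$-functor is the identity. For $n=2$, a thick $\omega$-functor fixes the paths $s_1(00)$ and $t_1(00)$. It is determined by the images of their middle states, each of which is fixed, sent to $(--)$ or sent to $(++)$. Each of the four moves sends one middle state to one end and fixes the three other states. So the moves generate the nine thick operations, and the two negative moves generate the four negative ones.

Let $n\geqslant 3$. The state $w=(-+\dots+)$ has exactly one outgoing edge, namely $e=(0+\dots+)$. Let $\eta(w)=e$ and let $\eta$ vanish on the other faces. The chain map $f=\Id+\de\eta+\eta\de$ sends $w$ to $+_n$, kills $e$, adds $e$ to each edge ending at $w$, and fixes the other faces. It is therefore a thick negative $\omega$-functor, and its image contains exactly $2^n-1$ states. The image of a non-empty composite of elementary moves contains at most $3\cdot 2^{n-2}<2^n-1$ states.
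\end{proof}

This counting argument says nothing once the dimension is allowed to vary, since extra coordinates can store intermediate results. One could still hope for a finite list of generators, all the more since the elementary moves do determine the $\omega$-category.

\begin{prop}\label{dense}
The subcategory of $\square$ generated by the faces, the degeneracies, the connections and the elementary moves is dense in $\omega Cat$.
\end{prop}

\begin{proof}
We must show that a map of cubical nerves commuting with these operations comes from a unique $\omega$-functor. An $n$-cube $x$ is \textit{thin} if $x(0_n)$ has dimension less than $n$. By \cite{St2}, the $\omega$-functors correspond bijectively to the maps of cubical nerves which preserve faces and thin elements. Now a $1$-cube is thin if and only if it is degenerate. For $n\geqslant 2$, an $n$-cube $x$ is thin if and only if its negative folding $\Phi_n^-x$ lies in the image of $\Gamma_{n-1}^-$ \cite[Section 6.2]{Coin}, and $\Phi_n^-$ is a composite of elementary moves \cite[Theorem 7.5]{Coin}. So the given map preserves thin elements.
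\end{proof}

Thus the word ``full'' cannot be removed from Corollary~\ref{site}.

\section{A relation between the states of an $\omega$-category}\label{left}

The two interleavings of a pair of concurrent transitions are related by a $2$-morphism in one direction only. The following relation records this asymmetry.

\begin{defn}
For two states of an $\omega$-category $X$, write $x\lt y$ if there is an $\omega$-functor $\sigma:I^2\to X$ such that $\sigma(+-)=x$ and $\sigma(-+)=y$.
\end{defn}

Every $\omega$-functor preserves $\lt$.

\begin{lem}\label{extend}
\begin{enumerate}
\item If $y\leqslant x$, then $x\lt y$.
\item If $u'\leqslant u$ in $U$, $x\lt y$ in $X$ and $v\leqslant v'$ in $V$, then $(u,x,v)\lt(u',y,v')$ in $U\ot X\ot V$.
\end{enumerate}
\end{lem}

\begin{proof}
For the first assertion, compose the first projection $I^2\to I^1$ with a path from $y$ to $x$.

For the second one, let $d:I^1\to I^2$ be a path from $(--)$ to $(++)$. Then $d\ot d:I^2\to I^1\ot I^2\ot I^1$ sends the state $(i,j)$ to $(i,(i,j),j)$. Compose it with $\lambda\ot\sigma\ot\mu$, where $\lambda$ is a path from $u'$ to $u$, where $\sigma$ witnesses $x\lt y$, and where $\mu$ is a path from $v$ to $v'$.
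\end{proof}

\begin{lem}\label{noswap}
The relation $(-+)\lt(+-)$ does not hold in $I^2$.
\end{lem}

\begin{proof}
An $\omega$-functor exchanging these two states fixes $(--)$ and $(++)$, by monotonicity. So it exchanges $s_1(00)$ and $t_1(00)$. But $I^2$ has no morphism with $1$-source $t_1(00)$ and $1$-target $s_1(00)$.
\end{proof}

\section{Local operations and the tensor product}\label{local}

\begin{defn}\label{circuit}
A \textit{word} is a finite sequence $(X_1,\dots,X_r)$ of $\omega$-categories. A \textit{$k$-local step} chooses an interval $W$ of at most $k$ positions and an $\omega$-functor
\[
\gamma:\bigotimes_{p\in W}X_p\longrightarrow Y_1\ot\dots\ot Y_s ,
\]
and replaces the factors indexed by $W$ by $Y_1,\dots,Y_s$. The cases $W=\emptyset$ and $s=0$ are allowed. The step induces the $\omega$-functor $\Id\ot\gamma\ot\Id$ between the tensor products of the two words. A \textit{$(k,K)$-circuit} is a finite succession of $k$-local steps in which every factor of every word has at most $K$ states. It \textit{computes} the composite of the induced $\omega$-functors.
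\end{defn}

Theorem~\ref{main} says that no $(k,K)$-circuit from $(I^1,\dots,I^1)$ to $(I^1)$ computes $g_{kK}$. The idea is to follow $N$ pairs of states which $g_m$ must separate. At the beginning, the $t$-th pair is separated by the $t$-th factor only. A local step cannot permute the places where the pairs are separated, and it cannot gather more than $K$ of them in one factor.

\begin{proof}[Proof of Theorem~\ref{main}]
For $1\leqslant t\leqslant N$, define two states $a_t$ and $b_t$ of $I^N$ by their coordinates:
\[
a_t^p=+\iff p\equiv t \pmod m,\qquad\quad b_t^p=-\iff p\equiv t\pmod{m+1}.
\]
Given $t$ and $t'$, let $\langle t,t'\rangle$ be the unique integer between $1$ and $N$ which is congruent to $t$ modulo $m$ and to $t'$ modulo $m+1$. Then
\begin{equation}\label{crt}
a_{\langle t,t'\rangle}=a_t,\qquad b_{\langle t,t'\rangle}=b_{t'} .
\end{equation}
One has $g_m(x)=+$ if and only if $x\geqslant a_t$ for some $t$. The coordinate $\langle t,t'\rangle$ shows that $a_t\not\leqslant b_{t'}$. Hence $g_m(a_t)=+$ and $g_m(b_t)=-$ for all $t$.

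Suppose that a $(k,K)$-circuit computes $g_m$. At each stage $(X_1,\dots,X_r)$, we keep the names $a_t$ and $b_t$ for the images of these states, and we write $a_t^p$ and $b_t^p$ for their components in $X_p$. The equalities~(\ref{crt}) remain true. Set
\[
S_t=\{p\mid a_t^p\not\leqslant b_t^p\}.
\]
This set is never empty. Otherwise $a_t\leqslant b_t$ at this stage, and the rest of the circuit would give $g_m(a_t)\leqslant g_m(b_t)$. We prove that the following properties hold at every stage.
\begin{itemize}
\item[(i)] If $t<t'$, $p\in S_t$ and $q\in S_{t'}$, then $p\leqslant q$.
\item[(ii)] Each position belongs to $S_t$ for at most $K$ values of $t$.
\item[(iii)] If $t<t'$ and $p\in S_t\cap S_{t'}$, then $X_p$ has states $x\lt y$ such that $a_t^p\leqslant x\leqslant b_{t'}^p$ and $a_{t'}^p\leqslant y\leqslant b_t^p$.
\end{itemize}
This will suffice. At the last stage there is only one position, so it belongs to all the $S_t$. Since $N>K$, this contradicts (ii).

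At the first stage $S_t=\{t\}$, and the three properties hold. Assume that they hold before a step $(W,\gamma)$, and let
\[
T=\{t\mid S_t\cap W\neq\emptyset\}.
\]

\smallskip\noindent\textit{The pairs seen by the step.}
By (ii), $T$ has at most $kK=m$ elements. It is an interval of integers. Indeed, if $t<t''<t'$ with $t,t'\in T$, then by (i) the non-empty set $S_{t''}$ lies between two elements of $W$.

Let $t\neq t'$ be in $T$. Since $0<|t-t'|<m$, the integer $\langle t,t'\rangle$ is different from $t$. It is congruent to $t$ modulo $m$, so it does not belong to $T$. By~(\ref{crt}), this means that
\begin{equation}\label{cross}
a_t^p\leqslant b_{t'}^p\qquad\text{for all $p\in W$ and all $t\neq t'$ in $T$.}
\end{equation}

\smallskip\noindent\textit{Construction of a square.}
Let $t<t'$ be in $T$. We claim that $\bigotimes_{q\in W}X_q$ has states $x$ and $y$ such that
\begin{equation}\label{square}
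x\lt y,\qquad a_t\leqslant x\leqslant b_{t'},\qquad a_{t'}\leqslant y\leqslant b_t,
\end{equation}
where the $a$'s and the $b$'s are restricted to $W$. Let $p$ be the greatest element of $S_t\cap W$. Choose the components of $x$ and $y$ at a position $q\in W$ as follows.
\begin{itemize}
\item If $q<p$, then $q\notin S_{t'}$ by (i). Take $x^q=b_{t'}^q$ and $y^q=a_{t'}^q$, so that $y^q\leqslant x^q$.
\item If $q>p$, then $q\notin S_t$. Take $x^q=a_t^q$ and $y^q=b_t^q$, so that $x^q\leqslant y^q$.
\item If $q=p$ and $p\in S_{t'}$, take the states $x^p\lt y^p$ given by (iii).
\item If $q=p$ and $p\notin S_{t'}$, take $x^p=b_{t'}^p$ and $y^p=a_{t'}^p$. Then $y^p\leqslant x^p$, so that $x^p\lt y^p$.
\end{itemize}
Lemma~\ref{extend} gives $x\lt y$. The inequalities in~(\ref{square}) hold in each component, by~(\ref{cross}) or by (iii).

\smallskip\noindent\textit{The next stage.}
Call \textit{new} the positions of the factors $Y_j$, and \textit{old} the other ones. Write $S'_t$ for the sets obtained after the step. Since $\gamma$ is monotone, a new position can belong to $S'_t$ only if $t\in T$, and~(\ref{cross}) holds at every new position. For $t<t'$ in $T$, the images of $x$ and $y$ by $\gamma$, still denoted by $x$ and $y$, satisfy~(\ref{square}) in $Y_1\ot\dots\ot Y_s$.

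Properties (ii) and (iii) are unchanged at the old positions. At a new position $q$, property (iii) follows by projecting~(\ref{square}) onto this factor. If $q\in S'_t\cap S'_{t'}$ with $t\neq t'$, then $a_{t'}^q\leqslant b_t^q$ by~(\ref{cross}), whereas $a_t^q\not\leqslant b_t^q$. So the states $a_t^q$ such that $q\in S'_t$ are pairwise distinct. The factor has at most $K$ states, which proves (ii).

It remains to prove (i). Let $t<t'$, $p\in S'_t$ and $q\in S'_{t'}$. If both positions are old, their order has not changed. If $p$ is old and $q$ is new, then $S_{t'}$ meets $W$. By (i) before the step, $p$ lies to the left of $W$, so $p<q$. The case where $p$ is new and $q$ is old is symmetric.

Suppose finally that both positions are new and that $q<p$. Then $t,t'\in T$. Project $Y_1\ot\dots\ot Y_s$ onto the factors in positions $q$ and $p$. Map the first one to $I^1$ by sending exactly the states $\geqslant a_{t'}^q$ to $+$. Map the second one to $I^1$ by sending exactly the states $\geqslant a_t^p$ to $+$. The states $b_{t'}^q$ and $b_t^p$ go to $-$, because $q\in S'_{t'}$ and $p\in S'_t$. By~(\ref{square}), the resulting $\omega$-functor to $I^2$ sends $x$ to $(-+)$ and $y$ to $(+-)$. Since $x\lt y$, this contradicts Lemma~\ref{noswap}.
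\end{proof}

A monoidal category is \textit{finitely generated} if it receives a full and essentially surjective strong monoidal functor from the free strict monoidal category on finitely many objects and finitely many arrows between words.

\begin{proof}[Proof of Corollary~\ref{site}]
Let $\mathcal S$ be a full monoidal subcategory whose objects have finitely many states. Suppose first that some object $X$ of $\mathcal S$ has states $x\leqslant y$ with $y\not\leqslant x$. This is the case for $\square$. Let $i:I^1\to X$ be a path from $x$ to $y$, and let $r:X\to I^1$ send exactly the states $\geqslant y$ to $+$. Then $ri=\Id$.

If $\mathcal S$ is finitely generated, we may assume that $X$ is the tensor product of a word in the generators. Choose $K\geqslant 2$ bounding the numbers of states of the generating objects. Choose $k\geqslant 1$ bounding the length of this word and the lengths of the sources of the generating arrows. Let $m=kK$. The $\omega$-functor $i\,g_m\,r^{\ot N}:X^{\ot N}\to X$ belongs to $\mathcal S$, so a $(k,K)$-circuit computes it. Add $N$ steps $i$ at the beginning and one step $r$ at the end. The new circuit computes $g_m$, contrary to Theorem~\ref{main}.

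If there is no such $X$, then every $\omega$-functor from an object of $\mathcal S$ to $I^1$ factors through the discrete sub-$\omega$-category $\{-,+\}$. The inclusion $\{-,+\}\subset I^1$ then induces an isomorphism of $\mathcal S$-nerves, and $\mathcal S$ is not dense.
\end{proof}

\subsection{Remark}
Only the states and the direction of the $2$-morphism of $I^2$ have been used. So the same proofs apply to the Gray tensor product of strict $n$-categories, for every $n\geqslant 2$. For $n=1$, the tensor product is cartesian and Lemma~\ref{noswap} fails. So does the theorem, since the diagonal, the symmetry, the projection, the constants, $\min$ and $\max$ generate all monotone maps between cubes.

\subsection{Question}
\textit{Is the full subcategory of $\omega Cat$ spanned by the orientals and the empty $\omega$-category finitely generated for the join ?}

\section{Construction of folding operators}\label{fold}

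The $\omega$-functor $g_m$ forgets the interior of the cube. We now show that it can be recovered from operations which preserve the interior.

\begin{prop}\label{cubif}
Every non-constant monotone map $g:\{-,+\}^n\to\{-,+\}$ is the map on states of a thick cubification $I^n\to 2_n$.
\end{prop}

\begin{proof}
Let $A$ be the generator of $2_n$. We look for a chain map of the form
\[
c(x)=(\rho_j-\varphi_j)(x)\,s_jA+\varphi_j(x)\,t_jA
\]
on the faces of degree $j<n$, with $c(0_n)=\rho_n(0_n)A$. Here $\rho_j$ and $\varphi_j$ are integral $j$-cochains, and $\rho_0=\varepsilon$. The map $c$ is a positive chain map as soon as
\[
0\leqslant\varphi_j\leqslant\rho_j,\qquad \rho_{j+1}=\varphi_j\de\geqslant 0
\]
for all $j<n$. Notice that then $\rho_j\de=0$.

Let $\varphi_0$ be the indicator function of $g^{-1}(+)$. Then $\rho_1$ is non-negative and non-zero. Suppose that a non-zero $\rho_j\geqslant 0$ has been constructed, with $1\leqslant j<n$. Choose a $(j+1)$-face $y_0$ having a $j$-face in the support of $\rho_j$. Let $\varphi_j$ be equal to $\rho_j$ on the faces $>y_0$ and to zero on the others.

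Let $y$ be a $(j+1)$-face, and write $\de y=y'-y''$, where $y'$ and $y''$ are the positive and negative parts. One has $\rho_j(y')=\rho_j(y'')$. If $y\geqslant y_0$, then by~(\ref{order})
\[
\varphi_j(y')=\rho_j(y')=\rho_j(y'')\geqslant\varphi_j(y'').
\]
If $y\leqslant y_0$, then $\varphi_j(y'')=0$. So $\rho_{j+1}\geqslant 0$, and $\rho_{j+1}(y_0)=\rho_j(y_0')>0$.

In the end $\rho_n(0_n)>0$. So $c$ sends $0_n$ to an $n$-dimensional morphism of $2_n$, which can only be $A$.
\end{proof}

\begin{prop}\label{negative}
Let $n\geqslant 2$, and let $g:\{-,+\}^{n-1}\to\{-,+\}$ be monotone and non-constant. There is a thick negative $\omega$-functor $f:I^n\to I^n$ such that the first coordinate of $f(-,x)$ is $g(x)$ for all $x$.
\end{prop}

\begin{proof}
Apply the previous construction to the maximum of the $n$ coordinates. Then $\rho_1$ is the indicator function of the edges starting at $-_n$. For $j=1$, choose $y_0=(00-\dots-)$, so that $\varphi_1$ is the indicator function of the edge $(0-\dots-)$. Composing with $2_n\to I^n$, we obtain a thick $\omega$-functor $c:I^n\to I^n$. It sends all states except $-_n$ to $+_n$. It sends the edges starting at $-_n$ in the directions $2,\dots,n$ to the path $s_1(0_n)$, whose last edge is $e=(0+\dots+)$.

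Let $Z$ be the set of states $(-,x)\neq -_n$ such that $g(x)=-$. Let $\eta$ be equal to $e$ on $Z$ and to zero on the other faces, and set $f=c-\de\eta-\eta\de$. This chain map sends $Z$ to the state $(-+\dots+)$. It agrees with $c$ on the other states and in degree at least $2$. For an edge $y$ from $z$ to $z'$,
\[
f(y)=c(y)+\bigl(1_Z(z)-1_Z(z')\bigr)e .
\]
If $z'\in Z$ and $z\notin Z$, then $z=-_n$ because $g$ is monotone, and the direction of $y$ is not $1$. In this case $c(y)$ contains $e$. So $f$ is positive, and it has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{moves}]
The first assertion is Proposition~\ref{small}. Let $m=2k$ and $n>m(m+1)$. Apply Proposition~\ref{negative} and Proposition~\ref{cubif} to $g_m$, completed with dummy variables. This gives a thick negative operation and a folding operator on $n$-cubes. From each of them, $g_m$ is recovered by composing with face inclusions and projections, which have width at most $1$. A composite of operations of width at most $k$ is computed by a $(k,2)$-circuit. So Theorem~\ref{main} applies.
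\end{proof}

\section{Relation between the branching nerve and the path spaces}\label{comparison}

An $\omega$-category is \textit{non-contracting} if $s_1x$ and $t_1x$ are $1$-dimensional whenever $x$ has positive dimension. Let $\Pt$ be the category of pairs $(\C,\alpha)$, where $\C$ is non-contracting and $\alpha$ is a state. Its arrows are the $\omega$-functors which preserve the chosen state and send the $1$-dimensional morphisms starting there to $1$-dimensional morphisms. Cubes are pointed by their initial state. The branching nerve at $\alpha$ is the simplicial set
\[
\Nn(\C,\alpha)_n=\Pt\bigl(I^{n+1},(\C,\alpha)\bigr),
\]
with faces $\de^-_{i+1}$ and degeneracies $\Gamma^-_{i+1}$. The branching homology of \cite{Coin} is
\[
H_n^-(\C)=\bigoplus_\alpha\widetilde H_{n-1}\bigl(\Nn(\C,\alpha)\bigr).
\]
The simplices of $\Nn(I^n,-_n)$ are the negative operations defined on $n$-cubes.

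Let $Q^n$ be the quotient of the complex $I^{n+1}$ in which all faces containing a $+$ are collapsed to one state $\top$. Write $\bot$ for its other state. This is the suspension of the oriental $\Delta^n$ of \cite[Section 5]{Coin}, and the $Q^n$ form a cosimplicial object. The \textit{path space} $\C(\alpha,\beta)$ is the simplicial set of $\omega$-functors $Q^n\to\C$ sending $\bot$ to $\alpha$ and $\top$ to $\beta$. It is the simplicial nerve of the $\omega$-category of morphisms from $\alpha$ to $\beta$. With the law $*_0$, the path spaces form a simplicial category, still denoted by $\C$. When $\C$ is non-contracting, the constant simplices form a connected component of $\C(\alpha,\alpha)$.

\begin{defn}\label{bar}
Let $B_{p,q}(\C,\alpha)$ be the set of sequences $(u_0,\dots,u_p)$, with
\[
u_0\in\C(\alpha,\beta_0)_q,\quad u_1\in\C(\beta_0,\beta_1)_q,\quad\dots,\quad u_p\in\C(\beta_{p-1},\beta_p)_q
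\]
for some states $\beta_i$, such that none of the composites $u_0*_0\dots*_0u_i$ is constant. For fixed $q$, this is the nerve of the category of non-constant $q$-simplices under $\alpha$. The diagonal of this bisimplicial set is denoted by $B(\C,\alpha)$.
\end{defn}

\begin{defn}
A \textit{contraction} of a Steiner $\omega$-category $A$ onto a state $z$ is a positive map $h$ of degree $1$ such that $h(z)=0$ and $(\de h+h\de)(x)=\varepsilon(x)z-x$.
\end{defn}

\begin{lem}\label{contract}
If $A$ has a contraction onto $z$, then $\Nn(A,\alpha)$ and $A(\alpha,z)$ are contractible for every state $\alpha\neq z$.
\end{lem}

\begin{proof}
Given $x:I^n\to A$ with $n\geqslant 0$, define $Ex:I^{n+1}\to A$ by
\[
Ex(-,u)=x(u),\qquad Ex(0,u)=hx(u),\qquad Ex(+,u)=\varepsilon(u)z .
\]
Since $\de(0,u)=(+,u)-(-,u)-(0,\de u)$, this is a positive chain map. If $x$ is in the branching nerve at $\alpha$, so is $Ex$. Indeed, a path starting at $-_{n+1}$ either stays in the face $(-,0_n)$, or is sent to a path from $\alpha$ to $z$. One has
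\[
\de_1^-E=\Id,\qquad \de^-_{i+1}E=E\de_i^-,\qquad \Gamma^-_{i+1}E=E\Gamma_i^- .
\]
So $E$ exhibits $\Nn(A,\alpha)$ as a retract of its simplicial path space based at the vertex $h(\alpha)$, and the latter is contractible. Since $h(z)=0$, the operator $E$ preserves the cubes which collapse all faces containing a $+$ to $z$. These cubes form $A(\alpha,z)$, to which the same argument applies.
\end{proof}

Let $W^n$ be obtained by gluing $n+1$ copies of $Q^n$ end to end, and point it by its initial state.

\begin{prop}\label{models}
If $M$ is $I^{n+1}$ or $W^n$, then $\Nn(M)$ and $B(M)$ are contractible.
\end{prop}

\begin{proof}
The arrow $I^1$ has a contraction $h_1$ onto $(+)$, which sends $(-)$ to the edge $(0)$. Let $\tau(x)=\varepsilon(x)(+)$. The formula $h_{n+1}=h_1\ot\Id+\tau\ot h_n$ defines a contraction of $I^{n+1}$ onto $+_{n+1}$. It sends a face containing a $+$ to a sum of such faces, so it induces a contraction of $Q^n$. Suppose that $A$ and $A'$ have contractions $h$ and $h'$, and that the final state of $A$ is glued to the initial state $o'$ of $A'$. Then the map equal to $h(x)+\varepsilon(x)h'(o')$ on $A$ and to $h'$ on $A'$ is a contraction of the union. So $M$ has a contraction onto its final state, and $\Nn(M)$ is contractible.

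Let $\beta<\beta'$ be two states of $M$. The morphisms from $\beta$ to $\beta'$ lie in a face of the cube, or in a union of consecutive copies of $Q^n$, with initial state $\beta$ and final state $\beta'$. So $M(\beta,\beta')$ is contractible by Lemma~\ref{contract}. Also $M(\beta,\beta)$ is a point. Therefore $B(M)$ is weakly equivalent to the nerve of the poset of non-initial states of $M$. This poset has a greatest element.
\end{proof}

We recall that a \textit{flow} is a topologically enriched category without identities. Its branching space $\mathbb P^-_\alpha$ is the quotient of the space of paths starting at $\alpha$ by the relations $u=u*v$. Its \textit{homotopy branching space} is the branching space of a cofibrant replacement \cite{flow}. Say that a non-contracting $\omega$-category $\C$ is \textit{irreversible} if composites of non-constant paths are non-constant. The realizations of the non-constant parts of the path spaces then form a flow.

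\begin{proof}[Proof of Theorem~\ref{nerve}]
We use the method of acyclic models \cite{EM}. The functor $\Nn(-)_n$ on $\Pt$ is represented by $I^{n+1}$. The functor $B(-)_n$ is represented by $W^n$. Indeed, an $\omega$-functor $W^n\to\C$ is a composable sequence $(u_0,\dots,u_n)$ of $n$-simplices. Any two parallel paths of $W^n$ are related by a zigzag of $2$-morphisms, and $\C$ is non-contracting. So this $\omega$-functor is an arrow of $\Pt$ exactly when the composites $u_0*_0\dots*_0u_i$ are non-constant.

Let $F$ and $G$ each be one of the functors $\Nn$ and $B$, and let $M_n$ represent $F_n$. Write $\|{-}\|$ for the realization which ignores degeneracies; it is naturally homotopy equivalent to the usual one. The $n$-skeleton of $\|F\|$ is obtained from the previous one by attaching $\Pt(M_n,-)\times D^n$ along $\Pt(M_n,-)\times S^{n-1}$. By Yoneda, extending a natural map with values in $\|G\|$ over this skeleton amounts to extending a map $S^{n-1}\to\|G(M_n)\|$ to $D^n$. This is possible by Proposition~\ref{models}. The same argument with $D^n\times[0,1]$ shows that any two natural maps $\|F\|\to\|G\|$ are naturally homotopic. Hence there are natural maps between $\|\Nn\|$ and $\|B\|$ in both directions, and they are homotopy inverse to each other.

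Now let $\C$ be irreversible, and let $X$ be the simplicial category without identities formed by its non-constant simplices. Let $R\to X$ be its standard free resolution \cite{DK}. This map is a weak equivalence on path spaces, each $R_q$ is free on a graph, and the degeneracies send generators to generators. So the realization $|R|$ is built by attaching cells to path spaces, and it is a cofibrant replacement of the flow $|X|$. Definition~\ref{bar} makes sense for $R$ with identities adjoined, and $B(R,\alpha)\to B(\C,\alpha)$ is a weak equivalence.

For fixed $q$, the category of non-constant paths of $R_q$ under $\alpha$ has one component for each generator starting at $\alpha$, and this generator is an initial object of the component. The set of components is $\mathbb P^-_\alpha R_q$. So $B(R,\alpha)\to\mathbb P^-_\alpha R$ is a weak equivalence. Finally, realization commutes with colimits and finite products, so that $|\mathbb P^-_\alpha R|=\mathbb P^-_\alpha|R|$.
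\end{proof}

\section{Some consequences for the branching homology}\label{consequences}

The invariance results of \cite[Section 11]{Coin} concern the reduced theory. Here are two results for the non reduced one. The first one deals with deformations of the path spaces.

\begin{cor}
Let $f:\C\to\D$ be a non-contracting $\omega$-functor between non-contracting $\omega$-categories. Suppose that $f$ is bijective on states and induces weak equivalences on path spaces. Then it induces weak equivalences on branching nerves, and $H_*^-(\C)\cong H_*^-(\D)$.
\end{cor}

\begin{proof}
The simplicial set $B_{p,\bullet}(\C,\alpha)$ is a union of components of products of path spaces. A simplex is constant if and only if its image by $f$ is constant. So $f$ induces a weak equivalence for each $p$, hence on the diagonal.
\end{proof}

The second one deals with the addition of intermediate states. Let $\D$ be a full sub-$\omega$-category of $\C$. For a state $\beta\notin\D$, let $\D_\beta$ consist of $\D$, of $\beta$, and of the morphisms from $\beta$ to the states of $\D$.

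\begin{cor}\label{subdiv}
Suppose that $\C$ is irreversible and that $\Nn(\D_\beta,\beta)$ is contractible for every state $\beta\notin\D$. Then $\Nn(\D,\alpha)\to\Nn(\C,\alpha)$ is a weak equivalence for $\alpha\in\D$, and $\Nn(\C,\beta)$ is contractible for $\beta\notin\D$. In particular $H_*^-(\D)\cong H_*^-(\C)$.
\end{cor}

\begin{proof}
Let $P_\alpha$ be the non-constant part of $\C(\alpha,-)$. This is a simplicial functor, and $B(\C,\alpha)$ is the bar construction computing $\hocolim_\C P_\alpha$.

The space $\hocolim_\D\C(\beta,-)$ is contractible for every state $\beta$ of $\C$. For $\beta\in\D$, the functor is representable. For $\beta\notin\D$, this space is $B(\D_\beta,\beta)$, and Theorem~\ref{nerve} applies. So the map $\hocolim_\D F\to\hocolim_\C F$ is a weak equivalence for every representable functor $F$ on $\C$. Using the bar resolution of $F$, it is one for every simplicial functor $F$. Take $F=P_\alpha$ and $F=P_\beta$, and apply Theorem~\ref{nerve} again.
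\end{proof}

For example, suppose that a transition is subdivided as $v*_0w$, with a new state $\beta$ in the middle, and that each morphism from $\beta$ to an old state is uniquely of the form $w*_0x$. The restriction of $\C(\beta,-)$ to $\D$ is then representable, and Corollary~\ref{subdiv} applies. Loops are allowed.

We end with two other problems of \cite{Coin}. Question 3.4 asks whether thin cycles are always boundaries when the composition laws are left regular up to homotopy. Conjecture 5.1 says that the branching homology of a finite $\omega$-category vanishes in positive degree as soon as this is true for its bilocalization at the initial and final states.

\begin{cor}
Question 3.4 of \cite{Coin} has a negative answer, and Conjecture 5.1 of \cite{Coin} is false.
\end{cor}

\begin{proof}
For a $1$-category, $B(\C,\alpha)$ is the nerve of the category of non-identity arrows under $\alpha$.

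Take the poset with five elements $\alpha<a,b<c,d$. Its composition laws are left cancellative, and all its $2$-cubes are thin. But $B(\C,\alpha)$ is a circle, so that $H_2^-(\C)\neq 0$.

Now take the category generated by an arrow $u:\iota\to\alpha$ and two arrows $v,w:\alpha\to\beta$, with the relation $u*_0v=u*_0w$. Its bilocalization is a single arrow, whose branching homology vanishes in positive degree. But $B(\C,\alpha)$ consists of two points, so that $H_1^-(\C)\neq 0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABS} F. A. Al-Agl, R. Brown and R. Steiner, \textit{Multiple categories: the equivalence of a globular and a cubical approach}, Adv. Math. 170 (2002).

\bibitem{AM} D. Ara and G. Maltsiniotis, \textit{Joint et tranches pour les $\infty$-cat\'egories strictes}, M\'em. Soc. Math. Fr. 165 (2020), Appendix A.

\bibitem{BB} M. Beynon and J. Buckle, \textit{On the planar monotone computation of Boolean functions}, Theoret. Comput. Sci. 53 (1987).

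\bibitem{BH} R. Brown and P. J. Higgins, \textit{On the algebra of cubes}, J. Pure Appl. Algebra 21 (1981).

\bibitem{Cam1} T. Campion, \textit{Cubes are dense in $(\infty,\infty)$-categories}, preprint, 2022.

\bibitem{Cam2} T. Campion, \textit{The Gray tensor product of $(\infty,n)$-categories}, preprint, 2023.

\bibitem{DK} W. G. Dwyer and D. M. Kan, \textit{Simplicial localizations of categories}, J. Pure Appl. Algebra 17 (1980).

\bibitem{EM} S. Eilenberg and S. Mac Lane, \textit{Acyclic models}, Amer. J. Math. 75 (1953).

\bibitem{Coin} P. Gaucher, \textit{Combinatorics of branchings in higher dimensional automata}, Theory Appl. Categ. 8 (2001); arXiv:math/9912059.

\bibitem{flow} P. Gaucher, \textit{Homological properties of non-deterministic branchings and mergings in higher dimensional automata}, Homology Homotopy Appl. 7 (2005); arXiv:math/0305169.

\bibitem{prec} P. Gaucher, \textit{Branching spaces of precubical sets}, arXiv:2508.14839.

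\bibitem{GH} D. Gepner and H. Heine, \textit{An oriented Street--Roberts conjecture}, arXiv:2606.29373.

\bibitem{GM} M. Grandis and L. Mauri, \textit{Cubical sets and their site}, Theory Appl. Categ. 11 (2003).

\bibitem{LZ} B. Leclerc and A. Zelevinsky, \textit{Quasicommuting families of quantum Pl\"ucker coordinates}, Amer. Math. Soc. Transl. Ser. 2, 181 (1998).

\bibitem{McColl} W. F. McColl, \textit{On the planar monotone computation of threshold functions}, STACS 85, Lecture Notes in Comput. Sci. 182 (1985).

\bibitem{Pratt} V. Pratt, \textit{Modeling concurrency with geometry}, Proc. 18th ACM Symposium on Principles of Programming Languages (1991).

\bibitem{St1} R. Steiner, \textit{Omega-categories and chain complexes}, Homology Homotopy Appl. 6 (2004).

\bibitem{St2} R. Steiner, \textit{Thin fillers in the cubical nerves of omega-categories}, Theory Appl. Categ. 16 (2006); arXiv:math/0601386.

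\end{thebibliography}

\end{document}
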